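\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title[Real zeros of forms in many variables]
{On the Choi--Lam--Reznick problem on real zeros for forms in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive polynomials, sums of squares, real zeros, B\'ezout number}
\subjclass[2020]{11E76, 11E25, 14P05, 14P25}

\begin{document}

\begin{abstract}
In 1980, Choi, Lam and Reznick asked how many real zeros a positive
semidefinite form of degree $m$ in $n$ variables can have, if it has finitely
many. For large $m$ and $n$, sums of ternary forms give about $(0.577m)^n$
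zeros, and by Petrovsky's inequality they cannot give $(0.613m)^n$. In this
paper we construct sums of squares with a finite zero set of more than
$(0.631m)^n$ points, and sums of squares with more than $(0.683m)^n$ isolated
zeros. We also give explicit $n$-ary quartic sums of squares with a finite zero
set of more than $2.177^n$ points, for large $n$. In every even degree
$m\geq4$, the number of isolated zeros of a sum of squares can exceed the
B\'ezout number by a factor exponential in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real form of even degree $m=2k$ in $n$ variables. We say that $f$
is \textit{psd} (positive semidefinite) when $f\geq0$ on $\R^n$, and
\textit{sos} when it is a sum of squares of real forms. Zeros of forms are
counted in real projective space. Every real zero of a sos form is a zero of
each of its squares, and for this reason zeros have been a basic tool for
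comparing the two notions since Hilbert. M.~D.~Choi, T.~Y.~Lam and B.~Reznick
\cite{CLR} introduced the numbers $B_{n,m}$ and $B'_{n,m}$: the largest size of
a \emph{finite} real zero set of a psd, respectively sos, $n$-ary $m$-ic. We
shall also consider the largest number $I_{n,m}$ of \emph{isolated} real zeros
of a sos $n$-ary $m$-ic, whose determination is a problem of G.~Ottaviani and
B.~Shapiro \cite[Section III]{Sh}. One has (see \cite{Sh})
\begin{equation}\label{eq:trivial}
(m/2)^{n-1}\ \leq\ B'_{n,m}\ \leq\ B_{n,m},\ I_{n,m}\ \leq\ (m-1)^{n-1}.
\end{equation}
The left hand side is the B\'ezout number of $n-1$ forms of degree $k$.

Most earlier work concerns ternary forms. It was shown in \cite{CLR} that
$B'_{3,2k}=k^2$, that $B_{3,6}=10$, and that
$B_{3,2k}\geq(\frac{10}{9}-o(1))k^2$. E.~Brugall\'e, A.~Degtyarev, I.~Itenberg
and F.~Mangolte \cite[Section 1.2]{BDIM} improved the last estimate to
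\begin{equation}\label{eq:ternary}
\Big(\frac43-o(1)\Big)k^2\ \leq\ B_{3,2k}\ \leq\ \frac32k(k-1)+1,
\end{equation}
where the upper bound is Petrovsky's inequality. In four variables,
$B_{4,4}=10$ by \cite{CLR,BHORS}. M.~Dressler \cite{Dr} treated the analogous
problem for sums of nonnegative circuit polynomials. Ottaviani and Shapiro
conjectured that $I_{n,m}$ always equals the B\'ezout number. We recall that a
quartic counterexample, with $1152$ zeros in ten affine variables, was
circulated in 2026. We have no reference for it, and we claim no priority for
the mere failure of the conjecture.

Our subject is the following question, which we call $(\mathcal{G})$: how fast
do these numbers grow with $n$? By Lemma \ref{lem:product} below, the limits
\[
\beta_m=\lim_{n\to\infty}B_{n,m}^{1/n},\qquad
\beta'_m=\lim_{n\to\infty}(B'_{n,m})^{1/n},\qquad
\gamma_m=\lim_{n\to\infty}I_{n,m}^{1/n}
\]
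exist. The best earlier lower bounds for $\beta_m$ known to us come from adding
copies of one of the above forms in separate variables. They are
$\beta_4\geq10^{1/3}$ and $\beta_m\geq\sqrt{B_{3,m}}$. By \eqref{eq:ternary},
the latter gives $0.577m$ for large $m$, and can never give $0.613m$.

We improve on these bounds, and we do so with sums of squares. Theorems
\ref{thm:isolated}, \ref{thm:finite} and \ref{thm:quartic} give
\begin{equation}\label{eq:main}
\liminf_{m\to\infty}\frac{\beta'_m}{m}\geq\frac{3+\sqrt{21}}{12},\qquad
\gamma_{2k}\geq\frac{k+\sqrt{3k^2-6k+4}}{2}\quad(k\geq3),
\end{equation}
together with $\beta'_4>2.177$ and $\gamma_4>2.205$. The following chart
compares the growth rates, rounded down.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & $m=4$ & $m=6$ & $m$ large\\ \hline
B\'ezout number & $2$ & $3$ & $0.5\,m$\\ \hline
psd, from earlier examples & $2.154$ & $3.162$ & $0.577\,m$\\ \hline
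sos, finite zero set (this paper) & $2.177$ & -- & $0.631\,m$\\ \hline
sos, isolated zeros (this paper) & $2.205$ & $3.302$ & $0.683\,m$\\ \hline
upper bound \eqref{eq:trivial} & $3$ & $5$ & $m-1$\\ \hline
\end{tabular}
\end{center}
\vspace{0.2cm}

\noindent These are lower bounds only. We do not determine the limits, so our
answer to $(\mathcal{G})$ is partial.

The construction starts from a plane curve of degree $k$ with $k$ real
asymptotes and many isolated real points. Seen from far away, the curve looks
like $k$ lines through the origin, with all the isolated points at the origin.
We intersect the product of $c$ such curves with a general affine space of
dimension $c+e$. The intersection has isolated points at which $e$ factors
contribute an isolated point and the others contribute a line. \emph{Every}
choice of the $e$ factors occurs, and the resulting coefficient $\binom ce$ is
the source of the gain. For suitable curves, one further equation removes all
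components of positive dimension.

\section{Sums of squares with many real zeros}

Throughout, $\Z(H)$ denotes the real zero set of a polynomial $H$, and
$|\cdot|$ the Euclidean norm. We begin by reducing lower bounds in
$(\mathcal{G})$ to examples in a fixed number of variables.

\begin{lem}\label{lem:product}
Let $X$ stand for $B$, $B'$ or $I$. Then $X_{n+n'-1,m}\geq X_{n,m}X_{n',m}$.
Consequently $\lim_n X_{n,m}^{1/n}$ exists and equals
$\sup_{n\geq2}X_{n,m}^{1/(n-1)}$.
\end{lem}

\begin{proof}
Take extremal forms $f(x_0,\underline{x})$ and $g(x_0,\underline{y})$, in
coordinates for which none of the counted zeros lies on $x_0=0$. In the chart
$x_0=1$, the zero set of $f+g$ is the product of the zero sets of $f$ and $g$.
In the cases $B$ and $B'$, the form $f+g$ has no zero with $x_0=0$. This proves
the inequality. The rest is Fekete's lemma.
\end{proof}

\begin{lem}\label{lem:growth}
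Let $a,b>0$, let $s\geq2$ be an integer, and let $\lambda$ be the positive root
of $\lambda^s=a\lambda^{s-1}+b$. There is $\kappa>0$ such that for all $l\geq0$,
\[
\max_{0\leq e\leq l/s}\binom{l-(s-1)e}{e}a^{l-se}b^e\ \geq\
\frac{\kappa\lambda^l}{l+1}.
\]
\end{lem}

\begin{proof}
The sum $u_l$ of these terms counts the compositions of $l$ into parts $1$ and
$s$, with weights $a$ and $b$. So $u_l>0$, and $u_l=au_{l-1}+bu_{l-s}$ for
$l\geq s$. By induction $u_l\geq\kappa\lambda^l$, where
$\kappa=\min_{l<s}u_l\lambda^{-l}$.
\end{proof}

\begin{df}
A binary form $L$ of degree $k$ is \textbf{split} if it is a product of $k$
pairwise non-proportional real linear forms. A polynomial $H\in\R[x,y]$ of
degree $k$ is split if its leading form $L$ is. For $\delta>0$ we put
$H_\delta(w)=\delta^kH(w/\delta)$. This is a polynomial in $(\delta,w)$, with
$H_0=L$, and $\Z(H_\delta)=\delta\Z(H)$ for $\delta>0$.
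\end{df}

\begin{lem}\label{lem:near}
Let $H$ be split with leading form $L$. There is a constant $C$ such that
$\dist(w,\Z(L))\leq C\delta$ for all $\delta>0$ and all $w\in\Z(H_\delta)$.
\end{lem}

\begin{proof}
By scaling we may take $\delta=1$, and since $0\in\Z(L)$ we may assume
$|w|\geq1$. The factors of $L$ are simple, so
$|L(w)|\geq C_1\dist(w,\Z(L))\,|w|^{k-1}$ for some $C_1>0$. On the other hand
$|L(w)|=|L(w)-H(w)|\leq C_2|w|^{k-1}$.
\end{proof}

We now describe the affine sections. Fix a split form $L$ of degree $k$ and
integers $0\leq e<c$, and put $r=c-e$. Points of $(\R^2)^c$ are written
$v=(v_1,\dots,v_c)$. A \textit{cell} is a subspace
$W=W_1\times\dots\times W_c$ in which each $W_i$ is either $\{0\}$ or one of the
$k$ lines of $\Z(L)$. There are finitely many cells, so a general linear map
$A:(\R^2)^c\to\R^r$ and a general vector $b\in\R^r$ satisfy:
\begin{enumerate}
\item[(i)] $A$ maps every cell of dimension $r$ bijectively onto $\R^r$;
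\item[(ii)] $b\notin A(W)$ for every cell $W$ of dimension less than $r$.
\end{enumerate}
The affine space $\Lambda=A^{-1}(b)$ has dimension $c+e$. It meets each of the
$\binom cek^r$ cells $W$ of dimension $r$ in exactly one point $v^W$. By (ii),
$v^W_i\neq0$ whenever $W_i\neq\{0\}$. In particular the points $v^W$ are
distinct. For a polynomial $H$ with leading form $L$, let
\[
Y_\delta=\{v\in\Lambda\ :\ H_\delta(v_1)=\dots=H_\delta(v_c)=0\}.
\]
The rescaling argument in the next proof is an elementary instance of Viro's
patchworking.

\begin{prop}\label{prop:section}
Let $P$ be a finite set of isolated points of $\Z(H)$. For all small
$\delta>0$, the set $Y_\delta$ has $\binom cek^{r}|P|^e$ distinct isolated
points, each of which has $e$ components in $\delta P$ and tends to one of the
points $v^W$ as $\delta\to0$.
\end{prop}

\begin{proof}
Fix a cell $W$ of dimension $r$, let $S=\{i:W_i=\{0\}\}$, and choose $p_i\in P$
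for each of the $e$ indices $i\in S$. Consider the $r+2e+r=2c$ equations
\begin{equation}\label{eq:system}
Av=b,\qquad v_i=\delta p_i\ \ (i\in S),\qquad H_\delta(v_i)=0\ \ (i\notin S).
\end{equation}
For $\delta=0$ they are solved by $v^W$. For $i\notin S$ the differential of
$L$ at $v_i^W\neq0$ has kernel $W_i$. Hence the Jacobian matrix of
\eqref{eq:system} at $v^W$ has kernel $W\cap\ker A=\{0\}$. By the implicit
function theorem, for small $\delta$ there is a nondegenerate real solution
$v(\delta)$, and $v(\delta)\to v^W$.

Clearly $v(\delta)\in Y_\delta$. Since $\delta p_i$ is isolated in
$\Z(H_\delta)$, every point of $Y_\delta$ close enough to $v(\delta)$ satisfies
\eqref{eq:system}. Therefore $v(\delta)$ is isolated in $Y_\delta$. Different
cells give different limits, and for a fixed cell different choices of the
$p_i$ give different points.
\end{proof}

To apply this we need split polynomials with many isolated zeros. Rational
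Harnack curves (see \cite{KO}) are the classical examples; we include a direct
verification.

\begin{lem}\label{lem:harnack}
For $k\geq3$ there is a split polynomial of degree $k$ with at least
$\binom{k-1}{2}$ isolated real zeros.
\end{lem}

\begin{proof}
For small $\varepsilon\geq0$ put $D(t)=\prod_{j=1}^k(1-j\varepsilon t)$ and
consider the morphism
\[
\varphi_\varepsilon:\PP^1\to\PP^2,\qquad t\mapsto\big(t^k:(1-t)^k:D(t)\big).
\]
First let $\varepsilon=0$. For integers $i,j\geq1$ with $i+j\leq k-1$, let
$t_{ij}$ be the point of the upper half plane with $\arg t_{ij}=i\pi/k$ and
$\arg(1-t_{ij})=-j\pi/k$. The $\binom{k-1}2$ points $\varphi_0(t_{ij})$ are real
and affine. A point $t$ of the closed upper half plane is determined by $|t|$
and $|1-t|$. So these image points are distinct, and they avoid the compact set
$\varphi_0(\R\PP^1)$.

The functions $\arg t$ and $\arg(1-t)$ are local coordinates on the open upper
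half plane. Thus $t_{ij}$ is a nondegenerate solution, for $\varepsilon=0$, of
\[
\operatorname{Im}\big(t^k/D(t)\big)=\operatorname{Im}\big((1-t)^k/D(t)\big)=0.
\]
It follows that for small $\varepsilon>0$ the irreducible real curve
$\Gamma=\varphi_\varepsilon(\PP^1)$ still has $\binom{k-1}2$ real affine points
outside $\varphi_\varepsilon(\R\PP^1)$.

The curve $\Gamma$ meets the line at infinity in the $k$ distinct real points
$(1:(j\varepsilon-1)^k:0)$. Hence it has degree $k$, its affine equation is
split, and $\varphi_\varepsilon$ is birational onto $\Gamma$. A real point of
$\Gamma$ outside $\varphi_\varepsilon(\R\PP^1)$ has two distinct conjugate
preimages. So there are only finitely many such points, and each is isolated.
\end{proof}

\begin{thm}\label{thm:isolated}
For $k\geq3$ and $0\leq e<c$,
\[
I_{c+e+1,2k}\ \geq\ \binom ce\,k^{c-e}\binom{k-1}{2}^{e}.
\]
Consequently $\gamma_{2k}\geq\lambda_k:=\frac12\big(k+\sqrt{3k^2-6k+4}\big)$.
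\end{thm}

\begin{proof}
Take $H$ from Lemma \ref{lem:harnack}. The polynomial $\sum_iH_\delta(v_i)^2$ on
$\Lambda\cong\R^{c+e}$ has zero set $Y_\delta$. Homogenize it to degree $2k$
and apply Proposition \ref{prop:section} to get the first inequality. For the
second, use Lemma \ref{lem:growth} with $s=2$, $a=k$, $b=\binom{k-1}2$ and
$c=l-e$. Taking $l$ odd ensures that $e<c$.
\end{proof}

\begin{rk}
We have $\lambda_k>k$ and $\lambda_k/2k\to(1+\sqrt3)/4=0.6830\ldots$\,. Moreover
\[
\lambda_k^2=k\lambda_k+\binom{k-1}2>k^2+\binom{k-1}2=\frac32k(k-1)+1.
\]
So $\lambda_k>\sqrt{B_{3,2k}}$ for every $k\geq3$, whatever the true value of
$B_{3,2k}$ may be.
\end{rk}

For $e\geq1$ the set $Y_\delta$ also has components of positive dimension, so
Theorem \ref{thm:isolated} says nothing about $B'_{n,m}$ or $B_{n,m}$. To remove
these components, we shall use curves whose real branches keep far away from
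their isolated points. We obtain such curves from psd ternary forms, by means
of two classical results.

The first is the Poincar\'e--Miranda theorem (see \cite{Ku}): a continuous map
$\mu:[-\sigma,\sigma]^N\to\R^N$ has a zero if each $\mu_j$ is negative on the
face $s_j=-\sigma$ and positive on the face $s_j=\sigma$. The second is the
independence of the adjoint conditions.

\begin{lem}\label{lem:adjoint}
The singular points of a reduced complex plane curve $\Gamma$ of degree $d$
impose independent conditions on forms of any degree $j\geq d-2$.
\end{lem}

\begin{proof}
Let $\nu:\widetilde\Gamma\to\Gamma$ be the normalization, and let
$\mathcal{A}\subset\mathcal{O}_{\PP^2}$ be the adjoint ideal, that is, the
preimage of the conductor. It defines a finite scheme whose support is the
singular locus. The conductor is
$\nu_*\omega_{\widetilde\Gamma}\otimes\omega_\Gamma^{-1}$, and
$\omega_\Gamma=\mathcal{O}_\Gamma(d-3)$. This gives an exact sequence
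\[
0\to\mathcal{O}_{\PP^2}(j-d)\to\mathcal{A}(j)\to
\nu_*\omega_{\widetilde\Gamma}(j-d+3)\to0.
\]
Since $j-d+3>0$, both outer terms have vanishing $H^1$. Hence
$H^1(\mathcal{A}(j))=0$, which implies the claim.
\end{proof}

From now on $k_0$ is the largest even integer $\leq k$, and $k_1$ is the largest
even integer $<k$.

\begin{prop}\label{prop:cluster}
Let $L$ be a split form of degree $k\geq3$, and let $R>1$. There is a polynomial
$H$ with leading form $L$ such that
\[
P=\{w\in\Z(H):|w|\leq R\}
\]
is a finite subset of the open unit disc, and $|P|\geq B_{3,k_1}$.
\end{prop}

\begin{proof}
Take a psd ternary form of degree $k_1$ with exactly $N=B_{3,k_1}$ real zeros.
Choose coordinates in which these zeros $p_1,\dots,p_N$ lie in the open unit
disc of an affine chart, and let $G$ be the dehomogenized polynomial. Each $p_j$
is a singular point of the reduced curve defined by $G$, because a nonsingular
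real point lies on a real arc. By Lemma \ref{lem:adjoint}, after taking real
parts, there are $g_1,\dots,g_N\in\R[x,y]$ of degree at most $k-1$ with
$g_j(p_j)=1$ and $g_i(p_j)=0$ for $i\neq j$.

Choose disjoint closed discs $D_j$ centred at the $p_j$, inside the open unit
disc, such that $|g_i-g_i(p_j)|\leq1/(4N)$ on $D_j$ for all $i$. Let $E$ be the
disc $|w|\leq R$ with the interiors of the $D_j$ removed. Then $G>0$ on the
compact set $E$. For $s\in[-\sigma,\sigma]^N$ put
\[
G_s=G+\varepsilon L+\sum_{i=1}^Ns_ig_i,\qquad \mu_j(s)=\min_{D_j}G_s.
\]
Here we fix $\sigma>0$ and then $\varepsilon>0$ so small that every $G_s$ is
positive on $E$, and $\varepsilon|L|\leq\sigma/2$ on the unit disc.

If $s_j=\sigma$, then $\sum_is_ig_i\geq3\sigma/4$ on $D_j$, so $\mu_j(s)>0$. If
$s_j=-\sigma$, then $\mu_j(s)\leq G_s(p_j)=\varepsilon L(p_j)-\sigma<0$. By the
Poincar\'e--Miranda theorem, all $\mu_j$ vanish at some $s$.

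For this $s$, the polynomial $H=G_s/\varepsilon$ has leading form $L$. It is
positive on $E$, and on each $D_j$ it is nonnegative and has a zero. The points
of $P$ are therefore local minima of $H$, hence singular points of the curve
$H=0$. This curve is reduced because $L$ is squarefree. So $P$ is finite.
\end{proof}

\begin{thm}\label{thm:finite}
Let $1\leq e<c$ and $k\geq2(c-e+1)$. Then
\begin{equation}\label{eq:finite}
B'_{c+e+2,2k}\ \geq\ k_0\binom ce\,k^{c-e}\,B_{3,k_1}^{\,e}.
\end{equation}
Consequently
$\displaystyle\liminf_{m\to\infty}\beta'_m/m\geq(3+\sqrt{21})/12=0.6318\ldots$\,.
\end{thm}

\begin{proof}
Fix $L$, $A$, $b$ and $\Lambda$ as before, with $r=c-e$. We first choose
constants that depend only on these data.

Let $M>1$ exceed all the norms $|v^W|$. By (ii), $\Lambda$ has positive distance
from every cell of dimension less than $r$. So there is $\eta>0$ such that
\begin{equation}\label{eq:eta}
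\max_i\dist(v_i,W_i)>\eta\quad
\text{for all $v\in\Lambda$ and all cells $W$ with $\dim W<r$.}
\end{equation}
Put $\tau=\binom{c}{r+1}M^{2r}+M^{k_0}+1$, and choose $R>1$ with
$\eta^{2r}R^2>\tau$.

Now take $H$ and $P$ from Proposition \ref{prop:cluster}, and finally let
$\delta>0$ be small. With one new variable $z$, define
\begin{gather*}
\Phi(v)=\sum_{\substack{J\subset\{1,\dots,c\}\\ |J|=r+1}}\ \prod_{j\in J}|v_j|^2,
\qquad T(z)=\prod_{j=1}^{k_0/2}(z-j)^2,\\
Q(v,z)=T(z)+\Phi(v)+\delta^2|v|^{k_0}-\tau\delta^2.
\end{gather*}
Since $2r+2\leq k_0$, the polynomial $Q$ has degree $k_0$. Let
\[
V=\{(v,z)\in Y_\delta\times\R\ :\ Q(v,z)=0\}.
\]

\textit{The set $V$ is finite.} Let $(v,z)\in V$, so that
$\Phi(v)\leq\tau\delta^2$. By Lemma \ref{lem:near} we may assume that all of
$\Z(H_\delta)$ lies within distance $\eta$ of $\Z(L)$. Form a cell by taking
$W_i=\{0\}$ if $|v_i|\leq\eta$, and a line of $\Z(L)$ nearest to $v_i$
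otherwise. By \eqref{eq:eta} this cell has dimension at least $r$. Thus there is
a set $S$ of $e$ indices such that $|v_i|>\eta$ for all $i\notin S$. For
$j\in S$ we get
\[
\eta^{2r}|v_j|^2\leq\Phi(v)\leq\tau\delta^2.
\]
Hence $|v_j|<R\delta$, and so $v_j\in\delta P$. Therefore $v$ solves one of the
finitely many systems \eqref{eq:system}.

It remains to see that each of these systems has finitely many solutions. A
complex common zero of its leading forms lies in the complexifications of
$\ker A$ and of a cell of dimension $r$, and so it is $0$ by (i). Thus the
system has no complex solution at infinity, and its solution set is finite.

\textit{The set $V$ is large.} Let $v$ be one of the $\binom cek^r|P|^e$ points
of Proposition \ref{prop:section}. For small $\delta$ we have $|v|<M$, and $e$
of the components of $v$ have norm less than $\delta$. Every set $J$ of $r+1$
indices contains one of these. Hence
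$\Phi(v)\leq\binom c{r+1}M^{2r}\delta^2$, and the equation $Q(v,z)=0$ reads
$T(z)=t$ for some $t\in[\delta^2,\tau\delta^2]$. For small $\delta$ it has $k_0$
distinct real solutions. So $|V|$ is at least the right hand side of
\eqref{eq:finite}.

\textit{The form.} Choose affine coordinates $u\in\R^{c+e}$ on $\Lambda$. Using
a variable $x_0$, homogenize $H_\delta(v_i)$ to a form $h_i$ of degree $k$, and
$Q$ to a form $q$ of degree $k_0$. Then
\[
f=h_1^2+\dots+h_c^2+(x_0^2+|u|^2+z^2)^{k-k_0}q^2
\]
is a sos form of degree $2k$ in $c+e+2$ variables. Its zero set in the chart
$x_0=1$ is $V$. On $x_0=0$ we have $q\geq z^{k_0}+\delta^2|\ell(u)|^{k_0}$,
where $\ell$ is the injective linear part of the parametrization of $\Lambda$.
So $f$ has no real zero there. This proves \eqref{eq:finite}.

\textit{The limit.} Fix $c$ and $e$, and put $l=c+e$. By \eqref{eq:ternary},
$B_{3,k_1}\geq(\frac13-o(1))k^2$. So \eqref{eq:finite} and Lemma
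\ref{lem:product} give
\[
\liminf_{k\to\infty}\frac{\beta'_{2k}}{k}\ \geq\
\left(\binom{l-e}{e}3^{-e}\right)^{1/(l+1)}.
\]
Apply Lemma \ref{lem:growth} with $s=2$, $a=1$ and $b=1/3$, for which
$\lambda=(3+\sqrt{21})/6>1$. For large odd $l$, the maximum in that lemma is
attained with $1\leq e<l-e$. Letting $l\to\infty$ shows that the lower limit is
at least $\lambda$. Since $m=2k$, the proof is complete.
\end{proof}

\begin{rk}
The only property of ternary forms used in the last step is the lower bound in
\eqref{eq:ternary}. In general, if $\alpha=\liminf_m B_{3,m}/m^2$, the proof
gives $\liminf_m\beta'_m/m\geq(1+\sqrt{1+4\alpha})/4$.
\end{rk}

A split conic has no isolated real point, so quartics call for a separate
construction. It is completely explicit. Let $e\geq1$, $c\geq2e$ and
$\theta=40$. For variables $a_0,\dots,a_e$, put
\[
p(t)=a_0-a_1t+a_2t^2-\dots+(-1)^ea_et^e,
\]
and let $q_1,\dots,q_{c+2e}$ be the following quadratic forms in the $a_j$, in
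this order:
\begin{align}
&p(\theta^{i-1})\,p(\theta^i) &&(1\leq i\leq c),\label{q:a}\\
&a_0^2-9(a_1^2+\dots+a_e^2),\label{q:b}\\
&a_0(\theta^ca_j-3a_{j-1}) &&(1\leq j\leq e),\label{q:c}\\
&a_j^2-9\theta\,a_{j-1}a_{j+1} &&(1\leq j\leq e-1).\label{q:d}
\end{align}
Consider the sos quartic in $c+3e+1$ variables
\[
F_{c,e}(\underline a,\underline z)=\sum_{s=1}^{c+2e}\big(z_s^2-q_s(\underline a)\big)^2.
\]
We call $1,\theta,\dots,\theta^c$ the \textit{nodes}. Nonnegativity of
\eqref{q:a} allows the values of $p$ at the nodes to change sign only through a
zero. Nonnegativity of the other forms will force $e$ changes of sign, as in
J.~I.~Hutchinson's criterion for real roots \cite{Hu}. For $e=1$, a cyclic
version of \eqref{q:a} gives the count $9\cdot2^7=1152$ recalled in the
Introduction, so that case of the device should be regarded as known.

\begin{df}
A set $S\subset\{1,\dots,c-1\}$ is \textbf{admissible} if it has $e$ elements,
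no two of them consecutive. For such a set,
$p_S(t)=\prod_{i\in S}(1-t/\theta^i)$. There are $\binom{c-e}{e}$ admissible
sets.
\end{df}

\begin{lem}\label{lem:admissible}
Suppose $a_0=1$. Then all the $q_s$ are nonnegative if and only if $p=p_S$ for
an admissible $S$. In that case exactly $2e$ of them vanish, and these are all
of type \eqref{q:a}.
\end{lem}

\begin{proof}
Suppose that all $q_s\geq0$. By \eqref{q:c} and induction, all $a_j$ are
positive. Put $\rho_j=a_{j-1}/a_j$. Then \eqref{q:b}, \eqref{q:c} and
\eqref{q:d} give
\[
\rho_1\geq3,\qquad \rho_e\leq\theta^c/3,\qquad \rho_{j+1}\geq9\theta\rho_j.
\]
So the intervals
\[
J_0=[1,\rho_1/3],\qquad J_j=[3\rho_j,\rho_{j+1}/3]\ \ (0<j<e),\qquad
J_e=[3\rho_e,\theta^c]
\]
are disjoint and increasing, and each contains a node.

Let $t\in J_j$. The quotient $a_it^i/(a_{i-1}t^{i-1})=t/\rho_i$ is at least $3$
for $i\leq j$, and at most $1/3$ for $i>j$. Hence $a_jt^j$ exceeds the sum of
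all the other $a_it^i$, and $(-1)^jp(t)>0$. We thus have $e+1$ nodes at which
$p$ alternates strictly in sign. By \eqref{q:a}, strictly between any two
successive ones there is a node at which $p$ vanishes. These $e$ roots determine
$p$, and their exponents form an admissible set.

Conversely, let $p=p_S$. It has no root strictly between adjacent nodes. So the
forms \eqref{q:a} are nonnegative, and they vanish exactly for the $2e$ indices
$i\in S\cup(S+1)$. Let $y_1>\dots>y_e$ be the numbers $\theta^{-i}$, $i\in S$.
Then $\theta^{1-c}\leq y_j\leq\theta^{-1}$ and $y_{j+1}\leq\theta^{-2}y_j$, and
$a_j$ is the $j$-th elementary symmetric function of the $y_i$.

The number of sets of $j$ indices with sum $1+\dots+j+h$ is at most the number
of partitions of $h$, hence at most $2^h$. Therefore
\[
y_1\cdots y_j\ \leq\ a_j\ \leq\ y_1\cdots y_j\sum_{h\geq0}(2\theta^{-2})^h\
\leq\ 2y_1\cdots y_j.
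\]
It follows that $a_j\leq2\theta^{-j}$ and $1/(2y_j)\leq\rho_j\leq2/y_j$. As
$\theta=40$, we obtain
\[
9\sum_{j\geq1}a_j^2\leq\frac{36}{\theta^2-1}<1,\qquad
\rho_j\leq2\theta^{c-1}<\frac{\theta^c}{3},\qquad
\frac{\rho_{j+1}}{\rho_j}\geq\frac{\theta^2}{4}>9\theta.
\]
So the forms \eqref{q:b}, \eqref{q:c} and \eqref{q:d} are strictly positive.
\end{proof}

\begin{thm}\label{thm:quartic}
Let $e\geq1$ and $c\geq2e$.
\begin{enumerate}
\item[(a)] $F_{c,e}$ has exactly $2^c\binom{c-e}{e}$ real zeros. Consequently
$\beta'_4$ is at least the positive root $2.177\ldots$ of
$\lambda^5=2\lambda^4+4$.
\item[(b)] $I_{c+e+1,4}\geq2^{c-2e}\binom{c-e}{e}$. Consequently $\gamma_4$ is
at least the positive root $2.205\ldots$ of $\lambda^3=2\lambda^2+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) At a real zero of $F_{c,e}$ all $q_s$ are nonnegative. If $a_0=0$, then
\eqref{q:b} gives $\underline a=0$, and so $\underline z=0$. We may therefore
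take $a_0=1$. By Lemma \ref{lem:admissible} there are $\binom{c-e}e$
possibilities for $\underline a$. For each of them exactly $c$ of the $q_s$ are
positive, which leaves $2^c$ possibilities for $\underline z$. With $l=c+3e$,
the count equals $\binom{l-4e}{e}2^{l-5e}4^e$. Now apply Lemma \ref{lem:growth}
with $s=5$, $a=2$ and $b=4$. Since $\lambda>2$, the maximum there has $e\geq1$
for large $l$.

(b) Keep only the first $c$ squares of $F_{c,e}$, and work in the chart $a_0=1$.
Each $p_S$ gives $2^{c-2e}$ zeros. Consider any zero whose polynomial $p$ is
close to $p_S$. For $i\in S$, the values $p(\theta^{i-1})$ and
$p(\theta^{i+1})$ are nonzero and have opposite signs. Their products with
$p(\theta^i)$ are both nonnegative, so $p(\theta^i)=0$. Hence $p=p_S$, and our
zeros are isolated. With $l=c+e$, their number is $\binom{l-2e}{e}2^{l-3e}$.
Conclude as in (a), with $s=3$, $a=2$ and $b=1$.
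\end{proof}

Since $\beta_m\geq\beta'_m$, our bounds for finite zero sets apply to both of
the Choi--Lam--Reznick numbers. Theorems \ref{thm:isolated}, \ref{thm:finite}
and \ref{thm:quartic} together establish \eqref{eq:main} and all the new entries
of the chart in the Introduction.

\begin{thebibliography}{9}

\bibitem{BHORS} G. Blekherman, J. Hauenstein, J. C. Ottem, K. Ranestad and
B. Sturmfels, \textit{Algebraic boundaries of Hilbert's SOS cones}, Compos.
Math. \textbf{148} (2012), 1717--1735.

\bibitem{BDIM} E. Brugall\'e, A. Degtyarev, I. Itenberg and F. Mangolte,
\textit{Real algebraic curves with large finite number of real points}, Eur. J.
Math. \textbf{5} (2019), 686--711; arXiv:1807.03992.

\bibitem{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \textit{Real zeros of
positive semidefinite forms. I}, Math. Z. \textbf{171} (1980), 1--26.

\bibitem{Dr} M. Dressler, \textit{Real zeros of SONC polynomials},
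arXiv:1909.06707.

\bibitem{Hu} J. I. Hutchinson, \textit{On a remarkable class of entire
functions}, Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.

\bibitem{KO} R. Kenyon and A. Okounkov, \textit{Planar dimers and Harnack
curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem{Ku} W. Kulpa, \textit{The Poincar\'e--Miranda theorem}, Amer. Math.
Monthly \textbf{104} (1997), 545--550.

\bibitem{Sh} B. Shapiro, \textit{Problems around polynomials: the good, the bad
and the ugly\dots}, Arnold Math. J. \textbf{1} (2015), 91--99;
arXiv:1503.05295.

\end{thebibliography}

\end{document}
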